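# Uniform Spanning Forests of Scale-Free Percolation and Hyperbolic Random Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the uniform spanning forest of scale-free percolation in dimension $d$, with degree exponent $\tau>2$ and long-range exponent $\alpha>1$. For the lattice model containing all nearest-neighbour edges, we decide whether the forest is a single tree or has infinitely many trees, for all parameters except one half-line in dimension four. For $d\ge5$ the forest of $\mathbb Z^d$ has infinitely many trees, yet that of scale-free percolation is a single tree exactly when $\tau-1\le\alpha$ and $\tau<2+2/d$. The cause is a sparse sequence of hubs, infinitely many of which are visited by both of two independent random walks. The same mechanism shows that the forest of the infinite hyperbolic random graph is a single tree for every degree exponent in $(2,3)$.

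***Keywords—*** Uniform spanning forest, scale-free percolation, hyperbolic random graph, random walk intersections, effective resistance.

***AMS MSC 2020—*** 05C80, 05C81, 60K35, 60K37.

## 1. Introduction

Scale-free percolation was introduced in 2013 by Deijfen, van der Hofstad and Hooghiemstra [10] to combine two features of complex networks: power-law degrees and an underlying geometry. Its continuum relatives include geometric inhomogeneous random graphs [4] and the Hyperbolic Random Graph (HRG) of Krioukov et al. [19]. Much is known about degrees, distances, cluster sizes and recurrence in these models. To our knowledge, the number of trees in their uniform spanning forests has not been determined.

The uniform spanning forest (USF) of an infinite connected graph is the limit of uniform spanning trees along an exhaustion by finite subgraphs. Although it is a limit of trees, it need not be connected. Pemantle [22] proved that the USF of $\mathbb Z^d$ is a single tree for $d\le4$ and has infinitely many trees for $d\ge5$. Benjamini, Lyons, Peres and Schramm [3] showed that on a general graph, connectivity of the wired forest is decided by whether independent random walks intersect.

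On a transitive graph, two walks intersect infinitely often exactly when the Green function is not square summable [21, Chapter 10]. One therefore expects additional edges to favour many trees. We prove a version of Pemantle's theorem for scale-free percolation, and find that this expectation fails when the degrees are sufficiently heavy tailed.

### 1.1. Main Results

Fix $d\ge1$, $\tau\in(2,\infty)$, $\alpha\in(1,\infty]$ and $\beta>0$, and write $|\cdot|$ for the maximum norm. Each point $x$ of a set $V\subset\mathbb R^d$ receives an independent weight $W_x$, with $\mathbb P(W_x>w)=w^{-(\tau-1)}$ for $w\ge1$. Given the weights, distinct points $x,y$ are joined independently with probability

$$\min\Big\{1,\frac{\beta W_xW_y}{|x-y|^d}\Big\}^{\alpha},$$

where $1^\infty=1$. This is the form of the connection probability used in [17]. We denote the resulting graph by $\mathcal G$.

In the *lattice model*, $V=\mathbb Z^d$ and $\beta\ge1$, so all nearest-neighbour edges are present. In the *continuum model*, $V$ is a unit intensity Poisson process and $\beta>0$ is arbitrary. In both, the free and wired forests of an infinite component coincide (Section 2.5), so we speak of the USF.

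**Theorem 1.** *Almost surely, the USF of the lattice model behaves as follows.*

*(i) For $d\le3$, it has infinitely many trees if $\alpha<\min\{\tau-1,3/2\}$, and is a single tree otherwise.*

*(ii) For $d=4$, exclude the half-line $\tau=5/2$, $\alpha\ge3/2$. Then it has infinitely many trees if $\alpha<\tau-1$ and $\alpha\le3/2$, and is a single tree otherwise.*

*(iii) For $d\ge5$, it is a single tree if $\tau-1\le\alpha$ and $\tau<2+2/d$, and has infinitely many trees otherwise.*

We do not decide the excluded half-line. All other boundary cases are covered. The heavy-tailed part of the single tree phase does not need the nearest-neighbour edges.

**Theorem 2.** *Suppose that $\tau-1\le\alpha$ and $\tau<\min\{3,2+2/d\}$. In both models, $\mathcal G$ almost surely has a unique infinite component, and the USF of this component is a single tree.*

The *infinite HRG* is the half-plane model of Fountoulakis and Müller [12]. Its vertices form a Poisson process of intensity $\lambda e^{-\alpha_Hy}\,dx\,dy$ on $\mathbb R\times[0,\infty)$, and two vertices are adjacent when $|x-x'|\le e^{(y+y')/2}$. Setting $W=e^{y/2}$ and rescaling $x$ gives the continuum model with $d=1$, $\alpha=\infty$ and $\tau=2\alpha_H+1$.

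**Corollary 3.** *For all $\frac12<\alpha_H<1$ and $\lambda>0$, the USF of the infinite component of the infinite HRG is almost surely a single tree.*

Lowering $\tau$ or $\alpha$ only adds edges. By Theorem 1, the first change can merge infinitely many trees into one, and the second can split one tree into infinitely many. Moreover, for $d\ge5$ the Green function of the lattice model is always square summable, by (6) and (8) below. So the criterion for transitive graphs fails throughout the single tree phase of Theorem 1(iii).

### 1.2. Proof Strategy

The typical largest weight within distance $L=2^k$ of the origin is of order $L^{d/(\tau-1)}$. We show that, in the regime of Theorem 2, a vertex of slightly larger weight $(KkL^d)^{1/(\tau-1)}$ is likely to be hit from a positive fraction of the vertices within distance $L$. For this we compare an upper bound on its capacity with many disjoint connections of bounded resistance, built on a tiling. Such a hub is present at scale $k$ with probability of order $1/k$. The harmonic series diverges, so two walks share infinitely many hubs.

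The rest of the single tree phase comes from confinement. If walks intersect finitely often, the capacity of a trajectory grows at least linearly. We show that a walk can stay in a box whose capacity is too small for this.

To obtain infinitely many trees, we bound the expected number of vertices visited by both walks. Mass transport expresses this number through the capacity and return probabilities of a single vertex. On the boundary lines, both have to be estimated with the correct power of the logarithm.

### 1.3. Related Work

The closest result is due to Halberstam and Hutchcroft [14]. They proved that the wired forest of each infinite component of a translation-invariant subgraph of $\mathbb Z^d$ is connected when $d\le4$. Their general criterion assumes that degrees have a finite second moment, which excludes $\tau\le3$. Proposition 10 is a statement of the same kind, and the phase described by Theorem 2 is the main new phenomenon.

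Recurrence and transience of scale-free percolation are studied in [13, 15], and mixing times in [8]. Meetings of two walks at the same time, a different question from intersections of their paths, are treated in [1, 11].

Lemma 8 adapts the flows through robust tiles that Kiwi, Schepers and Sylvester [18] used to bound resistances in the HRG. Their tiling is closely related to that of [12]. Bounding heat kernels through spectral gaps of boxes follows Crawford and Sly [9], and Lemma 11 is a variant of their estimate for long-range percolation (see also [5]). Linear growth of the capacity of a trajectory goes back to Jain and Orey [16].

### 1.4. Organization

Section 2 collects notation and standard facts. Section 3 proves Theorem 2, and Section 4 treats the remaining single tree cases. Section 5 treats the cases with infinitely many trees and completes the proof of Theorem 1. Section 6 lists open questions.

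## 2. Preliminaries

### 2.1. Conventions

Constants $c,C>0$ may change from line to line. They depend only on the model parameters and on exponents that have been fixed. We write $\asymp$ for equality up to such constants. An event indexed by $L$ holds *with high probability* (w.h.p.) if it fails with probability $O(L^{-K})$ for every $K$. We use union bounds over polynomially many such events without comment.

A *dyadic cube* of side $\ell\in\{1,2,4,\dots\}$ is a set $\ell z+[0,\ell)^d$ with $z\in\mathbb Z^d$, which we identify with the vertices it contains. The average of a function $f$ over a finite set $S$ is $f_S$.

In the continuum model we add a vertex at the origin, with an independent weight and edges. In both models, every non-negative function $F$ of two vertices and the configuration that is invariant under joint translations satisfies the mass transport identity

$$\mathbb E\sum_{x\in V}F(0,x)=\mathbb E\sum_{x\in V}F(x,0).\tag{1}$$

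For the Mecke formula and Harris's inequality for Poisson processes, see [20].

### 2.2. A Sampling Bound

**Lemma 4.** *Fix $\varepsilon>0$. Let $Q$ be a finite set and $\mathcal D$ a non-negative quadratic form on $\mathbb R^Q$. Let $(\lambda_x)_{x\in Q}$ be linear functionals with $\sum_x\lambda_x=0$ and $\lambda_x(f)^2\le R\,\mathcal D(f)$ for all $f$. Let $(D_x)_{x\in Q}$ be i.i.d. non-negative variables with $\mathbb ED_x^p\le p^p\,\mathbb ED_x$ for all integers $p\ge1$. Put $D=\sum_xD_x$ and suppose $n:=\mathbb ED\ge L^\varepsilon$. Then w.h.p., uniformly in these data, $n/2\le D\le2n$ and*

$$\Big(\frac1D\sum_xD_x\lambda_x(f)\Big)^2\le\frac{L^\varepsilon R}{n}\,\mathcal D(f)\qquad\text{for all }f.$$

*Proof.* Expanding the power gives $\mathbb E(\sum_xD_x^2)^p\le C_pn^p$. Hence, for vectors $y_x$ of norm at most one in a Hilbert space, symmetrization and the Kahane–Khintchine inequality give

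$$\mathbb E\Big\|\sum_x(D_x-\mathbb ED_x)y_x\Big\|^{2p}\le C_pn^p.$$

By Markov's inequality, the squared norm is at most $L^\varepsilon n/4$ w.h.p. Taking $y_x=1\in\mathbb R$ gives $|D-n|\le n/2$. For the second claim, take $y_x=\lambda_x/\sqrt R$ in the Hilbert space dual to $\mathcal D$, and use $\sum_x\lambda_x=0$. ∎

The moment condition holds for any sum of independent Bernoulli variables with total mean at most one, and for mixtures of such sums.

### 2.3. The Model

Let $U_{xy}$ be independent variables indexed by unordered pairs, with $\mathbb P(U_{xy}>u)=u^{-\alpha}$ for $u\ge1$. If $\alpha=\infty$, take $U_{xy}=1$. We realize $\mathcal G$ by declaring $x\sim y$ when $\beta W_xW_yU_{xy}\ge|x-y|^d$. Set

$$\gamma=\tau-1,\qquad a=\min\{\alpha,\gamma\},\qquad\iota=\mathbf 1_{\alpha=\gamma},\qquad j=\begin{cases}0,&\alpha<\gamma,\\1,&\alpha>\gamma,\\2,&\alpha=\gamma.\end{cases}$$

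The variables $\ln W_x$ and $\ln U_{xy}$ are exponential with rates $\gamma$ and $\alpha$. So for $z\ge1$,

$$\mathbb P(W_xU_{xy}\ge z)\asymp z^{-a}\ln^\iota(ez),\qquad\mathbb P(W_xW_yU_{xy}\ge z)\asymp z^{-a}\ln^j(ez).\tag{2}$$

Given $W_0$, the number of neighbours of $0$ in any region is Poisson or a sum of independent Bernoulli variables, and $\mathbb E(\deg(0)\mid W_0)\le CW_0$. In particular $\mathbb E\deg(0)^p<\infty$ for $1\le p<\gamma$. By (2), with $\eta=\min\{1,d(a-1)/2\}$,

$$\mathbb E\sum_{x\sim0}|x|^\eta<\infty.\tag{3}$$

Summing (2) also gives, for $L\ge1$,

$$\psi(L):=\mathbb E\sum_{x\sim0}\min\Big\{1,\frac{|x|^2}{L^2}\Big\}\asymp\begin{cases}L^{-d(a-1)}\ln^j(eL),&a<1+2/d,\\L^{-2}\ln^{j+1}(eL),&a=1+2/d,\\L^{-2},&a>1+2/d.\end{cases}\tag{4}$$

### 2.4. Random Walks & Electrical Networks

We write $\mathbf P_x$ and $\mathbf E_x$ for simple random walk from $x$ on the fixed graph, and $h(x,y)$ for the probability that it ever visits $y$. Let $\mathcal E(f)=\sum_{xy}(f(x)-f(y))^2$, summed over edges, and let $\mathcal E_Q$ be the sum over edges with both ends in $Q$.

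The *capacity* $\operatorname{cap}(A)$ of a finite set $A$ is the infimum of $\mathcal E(f)$ over finitely supported $f$ equal to one on $A$. We use the standard identities [21, Chapter 2]

$$\operatorname{cap}(A)=\sum_{x\in A}\deg(x)\,\mathbf P_x(\text{no return to }A),\qquad\kappa:=\operatorname{cap}(\{0\})=\mathcal E(h(\cdot,0)).\tag{5}$$

For $L\ge1$ let $\phi_L(x)=\min\{1,(2-|x|/L)_+\}$. Let $A_L$ count the neighbours $x$ of $0$ with $|x|>L$, and let $B_L$ be the energy of $\phi_L$ on edges not incident to $0$.

**Lemma 5.** *We have $\kappa\le A_L+B_L$, and $B_L$ is independent of $W_0$. With $\theta(L)=L^{-d(a-1)}\ln^\iota(eL)$,*

$$\mathbb E(A_L\mid W_0)\le CW_0^a\,\theta(L),\qquad\mathbb EB_L\le\mathbb E\,\mathcal E(\phi_L)\le CL^d\psi(L).$$

*Proof.* The first sentence follows from the definitions. By (2), a vertex at $x$ with $|x|\ge1$ is adjacent to $0$ with conditional probability at most $CW_0^a|x|^{-da}\ln^\iota(e|x|)$. Summing gives the bound for $A_L$. An edge $xy$ contributing to $\mathcal E(\phi_L)$ has an end of norm less than $2L$, and contributes at most $\min\{1,|x-y|^2/L^2\}$. This gives the last bound. ∎

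For the rest of this subsection consider the lattice model. Let $(X_t)$ be the continuous time walk crossing each edge at rate one. Its jump chain is the simple random walk. Its transition probabilities $p_t(x,y)$ are symmetric, and $p_t(0,0)$ is decreasing. Since $\mathcal G$ contains the lattice, the Nash inequality for $\mathbb Z^d$ applies [6], so

$$p_t(0,0)\le Ct^{-d/2}.\tag{6}$$

By (1), (3) and symmetry,

$$\mathbb E\,\mathbf E_0\sum_{s\le t}|X_s-X_{s-}|^\eta=\int_0^t\mathbb E\sum_xp_s(0,x)\sum_{y\sim x}|y-x|^\eta\,ds\le Ct.\tag{7}$$

In particular the walk does not explode. If $\mathcal G$ is transient, the Green function $g(x,y)=\int_0^\infty p_t(x,y)\,dt$ satisfies

$$g(0,0)=\frac1\kappa,\qquad h(x,0)=\kappa\,g(x,0),\qquad\sum_xg(x,0)^2=\int_0^\infty t\,p_t(0,0)\,dt.\tag{8}$$

Let $\mathcal E^0_Q$ be the energy on nearest-neighbour edges in $Q$. If $Q$ is a cube of side $\ell$, then

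$$\operatorname{Var}_Q(f):=\sum_{x\in Q}(f(x)-f_Q)^2\le C\ell^2\,\mathcal E_Q^0(f).\tag{9}$$

For $d\ge3$ and dyadic cubes $q\subseteq Q$, where $q$ has side $b\ge1$, applying (9) to the successive ancestors of $q$ and summing gives

$$(f_q-f_Q)^2\le Cb^{2-d}\,\mathcal E^0_Q(f).\tag{10}$$

### 2.5. Spanning Forests

An infinite connected graph has the *intersection property* if two independent walks, from any starting vertices, almost surely visit infinitely many common vertices. It is *Liouville* if all its bounded harmonic functions are constant.

**Theorem 6** ([3, Theorems 7.3, 9.2 and 9.4], see also [21, Chapters 9 and 10]). *Let $H$ be infinite, connected and locally finite. If $H$ has the intersection property, its wired forest is almost surely a single tree. If two independent walks from the same vertex almost surely have finitely many common vertices, its wired forest almost surely has infinitely many trees. If $H$ is Liouville, its free and wired forests coincide.*

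**Lemma 7.** *Almost surely every infinite component of $\mathcal G$ is Liouville. On such a component, the probability that two independent walks have infinitely many common vertices is $0$ or $1$, and does not depend on their starting vertices.*

*Proof.* We use the entropy method of Benjamini and Curien [2]. Bias the law of $\mathcal G$ by $\deg(0)$. By (1), the configuration seen from the simple random walk $(Y_n)$ is then stationary. By [2, Theorem 3.2], a stationary random graph is almost surely Liouville if the expected entropy of $Y_n$ given the graph is $o(n)$.

List the vertices by increasing distance from $0$. The rank of $x$ is at most $Z(1+|x|)^d$, where $Z=\sup_{k\ge1}k^{-d}|V\cap[-k,k]^d|$ has all moments. Comparison with the distribution proportional to $\operatorname{rank}^{-2}$ bounds the entropy of $Y_n$ by

$$C+2\ln Z+2d\,\mathbf E_0\ln(1+|Y_n|).$$

By stationarity and (3), the mean of $|Y_n|^\eta$ under the biased law is at most $Cn$. Jensen's inequality shows that the expected entropy is $O(\ln n)$. So the component of the origin, and hence every component, is almost surely Liouville.

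On a Liouville graph, a shift-invariant event for the walk has probability $0$ or $1$, regardless of the starting vertex. Apply this to one walk with the range of the other fixed, and then to the other walk. ∎

## 3. Intersections at Hubs

In this section we prove Theorem 2. We work in either model and assume $\gamma\le\alpha$ and $\gamma<\min\{2,1+2/d\}$. Thus $a=\gamma$, $j=1+\iota$, and the first line of (4) applies. Section 3.1 bounds resistances within a cube, Section 3.2 shows that a hub is hit from many starting points, and Section 3.3 sums over scales.

### 3.1. Tiling and Flows

Let $w_i=\beta^{-1/2}2^{d(i+1)/2}$. The *tile* of a dyadic cube of side $2^i$ is the set of its vertices with weight at least $w_i$. We only use cubes that do not contain the origin. When $w_i\ge1$, the size of a tile is binomial or Poisson with mean

$$\mu_i=2^{di}w_i^{-\gamma}\asymp2^{di(1-\gamma/2)}.$$

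A tile is *faulty* if it has fewer than $\mu_i/2$ vertices, which has probability at most $e^{-\mu_i/8}$. Since $\gamma<2$, we can fix $i_0\ge1$ with $w_{i_0}\ge1$ and $\sum_{i\ge i_0}e^{-\mu_i/8}\le\frac12$.

Let $Q$ be a dyadic cube of side $2^n$, where $n\ge i_0$. A vertex $x\in Q$ is *robust* if $W_x\ge w_{i_0}$ and, for each $i_0\le i\le n$, the dyadic cube of side $2^i$ containing $x$ has a non-faulty tile.

**Lemma 8.** *If $x,y\in Q$ are robust, then $(f(x)-f(y))^2\le C\,\mathcal E_Q(f)$ for all $f$, with $C$ independent of $Q$.*

*Proof.* Let $T_{i_0},\dots,T_n$ be the tiles of the cubes containing $x$, and put $T_{i_0-1}=\{x\}$. The set $T_{i-1}\cup T_i$ is a clique, because its diameter is at most $2^i$ and $\beta w_{i-1}^2=2^{di}$. We can therefore spread a unit flow evenly over all pairs in $T_{i-1}\times T_i$. By Cauchy–Schwarz,

$$(f_{T_{i-1}}-f_{T_i})^2\le\frac{2\,\mathcal E_Q(f)}{|T_{i-1}||T_i|}\le\frac4{\mu_i}\,\mathcal E_Q(f).$$

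As $\sum_i\mu_i^{-1/2}<\infty$, we get $|f(x)-f_{T_n}|\le C\mathcal E_Q(f)^{1/2}$. The same holds for $y$, with the same tile $T_n$. ∎

### 3.2. Hitting a Hub

For $K\ge1$ define $v_k=(Kk2^{dk})^{1/\gamma}$.

**Proposition 9.** *There are $K$ and $k_0$ such that, for $k\ge k_0$, on the event $v_k\le W_0<v_{k+1}$,*

$$\mathbb E\Big(\big|\{x:0<|x|\le2^k,\ h(x,0)\ge\tfrac12\}\big|\;\Big|\;W_0\Big)\ge c\,2^{dk}.$$

*Proof.* In this proof $c$ and $C$ do not depend on $K$, and $k$ is large in terms of $K$. Put $L=2^k$ and $z=L^d/(\beta v_k)$, so that $\ln z\asymp k$.

Call a vertex $x\in[L/2,L)^d$ *marked* if $W_x\ge w_{i_0}$ and $W_xU_{0x}\ge z$. Marks are independent of $W_0$, and marked vertices are adjacent to $0$ when $W_0\ge v_k$. Given $W_x\ge w_{i_0}$, the ratio $W_x/w_{i_0}$ has the original weight distribution. So by (2) and (4), vertices are marked independently with probability

$$\rho\asymp z^{-\gamma}k^\iota\asymp KL^{-d(\gamma-1)}k^{1+\iota}\asymp K\psi(L).$$

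Choose $n$ with $1\le\rho2^{dn}<2^d$. Since $\rho\to0$ and $\rho L^d\to\infty$, we have $i_0\le n<k$. Partition $[L/2,L)^d$ into dyadic cubes of side $2^n$. Their number is

$$M=2^{d(k-1-n)}\asymp KL^d\psi(L).$$

In one such cube, let $Z_1$ count the vertices that are both marked and robust, and let $Z_2$ count the robust vertices. By the choice of $i_0$, and by Harris's inequality or the Mecke formula,

$$\mathbb EZ_1\ge\tfrac12\rho2^{dn}\ge\tfrac12,\qquad\mathbb EZ_2\ge\tfrac12w_{i_0}^{-\gamma}2^{dn}.$$

Dropping the robustness requirement gives $\mathbb EZ_1^2\le C$ and $\mathbb EZ_2^2\le C4^{dn}$. By the Paley–Zygmund inequality, the events $Z_1\ge1$ and $Z_2\ge c2^{dn}$ each have probability at least $c$. Call the cube *good* if both occur. Both are increasing, so by Harris's inequality the expected number of good cubes is at least $cM$.

Let $f=h(\cdot,0)$. A good cube $Q$ is *spoiled* if it contains a robust vertex $x$ with $f(x)<\frac12$. In that case choose a marked robust vertex $u\in Q$. Then $0u$ is an edge, and Lemma 8 gives

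$$\tfrac14\le(f(0)-f(x))^2\le2(f(0)-f(u))^2+C\,\mathcal E_Q(f).$$

The edges on the right are disjoint for different cubes. By (5), at most $C\kappa$ cubes are spoiled. Lemma 5, applied at radius $K^{1/d}L$, gives

$$\mathbb E(\kappa\mid W_0)\le CK^{2-\gamma}L^{d(2-\gamma)}k^{1+\iota}\le CK^{1-\gamma}M.$$

As $\gamma>1$, for large $K$ the expected number of good cubes that are not spoiled is at least $cM$. Each contains at least $c2^{dn}$ vertices with $f\ge\frac12$, and $M2^{dn}=(L/2)^d$. ∎

### 3.3. Summing over Scales

*Proof of Theorem 2.* Fix $K$ and $k_0$ as in Proposition 9. A vertex $y$ is a *hub of scale $k$* if $0<|y|\le2^k$ and $v_k\le W_y<v_{k+1}$. The weight condition has probability of order $k^{-1}2^{-dk}$.

Let $N_n$ count the hubs with scales in $[k_0,n]$. It is Poisson or a sum of independent Bernoulli variables, with mean $O(\ln n)$. Thus $\mathbb EN_n^2\le C\ln^2n$.

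Run two independent walks from $0$, and let $I_n\le N_n$ count those hubs that both walks visit. Below we average over the graph and the walks. By (1) and Proposition 9, for large $n$,

$$\mathbb EI_n=\sum_{k=k_0}^n\mathbb E\Big(\mathbf 1_{v_k\le W_0<v_{k+1}}\sum_{0<|x|\le2^k}h(x,0)^2\Big)\ge\sum_{k=k_0}^n\frac ck\ge c\ln n.$$

The Paley–Zygmund inequality gives $\mathbb P(I_n\ge c\ln n)\ge c$ for all large $n$. So with positive probability the walks have infinitely many common vertices.

By Lemma 7, with positive probability the origin lies in an infinite component with the intersection property. The stationary graph therefore has such a component with positive probability, using the Mecke formula in the continuum model. By ergodicity it has one almost surely.

The lattice model is connected. The continuum model is a stationary marked random connection model, and it is irreducible because points within distance $\beta^{1/d}$ are always adjacent. Such a model has at most one infinite component [7, Theorem 12.1]. Theorem 6 completes the proof. ∎

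## 4. Intersections by Confinement

From now on we consider only the lattice model.

**Proposition 10.** *If $\psi(L)=O(L^{-d/2})$, then $\mathcal G$ almost surely has the intersection property. This applies when $d\le4$ and $a>3/2$, and when $d\le3$ and $\alpha=3/2<\gamma$.*

*Proof.* The second sentence follows from (4). Suppose the first fails. By ergodicity and Lemma 7, two independent walks almost surely have finitely many common vertices. In particular $\mathcal G$ is transient.

Let $(X_t)_{t\in\mathbb R}$ be a two-sided walk with $X_0=0$ and range $\mathcal R$. For $x\in\mathcal R$, let $\ell(x)$ be the total time spent at $x$, and put

$$e(x)=\deg(x)\,\mathbf P_x(\text{no return to }\mathcal R),\qquad\xi_t=e(X_t)/\ell(X_t).$$

The configuration seen from $X_t$ is a stationary reversible Markov process. It is ergodic, because $\mathcal G$ is connected and its law is ergodic under translations. It also determines the jumps of $X$, since the weights are distinct. Hence $(\xi_t)$ is stationary and ergodic.

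A third walk from $0$ has a last visit to $\mathcal R$. So $\int\xi_t\,dt=\sum_xe(x)>0$, and $\xi_0$ has mean $\chi\in(0,\infty]$. By (5), $\operatorname{cap}(X[0,t])\ge\sum_{x\in X[0,t]}e(x)\ge\int_0^t\xi_s\,ds$. The ergodic theorem yields

$$\liminf_{t\to\infty}\frac{\operatorname{cap}(X[0,t])}t\ge\chi\qquad\text{almost surely.}\tag{11}$$

Now let $\Lambda=\{x:|x|\le2L\}$. By Lemma 5, with probability at least $\frac12$ both $\mathcal E(\phi_L)$ and $\mathcal E(\phi_{2L})$ are at most $CL^{d/2}$. On this event $\operatorname{cap}(\Lambda)\le CL^{d/2}$. Let $P_t^\Lambda$ be the semigroup of the walk killed on leaving $\Lambda$. On the same event, the spectral theorem and Jensen's inequality give

$$\sum_{x\in\Lambda}\mathbf P_x(X[0,t]\subseteq\Lambda)\ge\langle\phi_L,P_t^\Lambda\phi_L\rangle\ge\|\phi_L\|_2^2\,e^{-t\mathcal E(\phi_L)/\|\phi_L\|_2^2}\ge L^de^{-CtL^{-d/2}}.$$

Take $t=KL^{d/2}$, average over the graph, and use translation invariance. This gives

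$$\mathbb E\,\mathbf P_0\big(\operatorname{cap}(X[0,t])\le Ct/K\big)\ge ce^{-CK},$$

with $c,C$ independent of $K$ and $L$. Fixing $K$ with $C/K<\chi$ and letting $L\to\infty$ contradicts (11). ∎

## 5. Infinitely Many Trees

We show that walks intersect finitely often in the following four regimes:

- **(A)** $\alpha<\min\{\gamma,3/2\}$ and $\alpha\le1+2/d$;
- **(B)** $d\ge5$ and $a>1+2/d$;
- **(C)** $d=4$ and $\alpha=3/2<\gamma$;
- **(D)** $d\ge5$ and $\gamma=1+2/d\le\alpha$.

Put $\zeta=\max\{2-a,1-2/d\}$, so that $L^d\psi(L)=L^{d\zeta+o(1)}$. Then $\zeta=\frac12$ in (C), and $\frac12<\zeta<1$ in the other regimes. Sections 5.1 and 5.2 bound return probabilities, Section 5.3 bounds the tail of $\kappa$, and Section 5.4 combines the two.

### 5.1. Poincaré Inequalities

Throughout this subsection, $\Lambda$ is a dyadic cube of side $L$, and all other cubes are dyadic subcubes of $\Lambda$.

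**Lemma 11.** *If $\alpha<2$ and $\varepsilon>0$, then w.h.p. $\operatorname{Var}_\Lambda(f)\le L^{d(\alpha-1)+\varepsilon}\mathcal E_\Lambda(f)$ for all $f$.*

*Proof.* Keep only the edges with $U_{xy}\ge|x-y|^d$, and denote their energy by $\mathcal E'$. These edges are independent and include the nearest-neighbour edges. For a cube $Q$, let $R(Q)$ be the least $R\ge1$ with $(f(x)-f_Q)^2\le R\,\mathcal E'_Q(f)$ for all $x\in Q$ and all $f$. Let $R_\ell$ be its maximum over cubes of side $\ell$.

Fix a small $\delta>0$, put $\delta'=\delta d(2-\alpha)/2$, and choose a power of two $\ell_0\in[L^\delta,2L^\delta)$. Lattice paths give $R_{\ell_0}\le d\ell_0$.

Let $Q,Q'$ be distinct cubes of side $\ell\ge\ell_0$ with the same parent $\widehat Q$. The pairs $(x,y)\in Q\times Q'$ with $U_{xy}\ge(2\ell)^d$ form a set $F$ of retained edges, of expected size $n=2^{-d\alpha}\ell^{d(2-\alpha)}$. This set is independent of the retained edges inside $Q$ and $Q'$.

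Apply Lemma 4, with exponent $\delta'$, to $\lambda_x(f)=f(x)-f_Q$ and the numbers $D_x$ of edges of $F$ at $x\in Q$. W.h.p. $|F|\ge n/2$, and the average of $f(x)$ over $(x,y)\in F$ is within $(L^{\delta'}R_\ell\,\mathcal E'_Q(f)/n)^{1/2}$ of $f_Q$. The same holds for $f(y)$ and $Q'$. By Cauchy–Schwarz, these two averages differ by at most $(2\mathcal E'_{\widehat Q}(f)/n)^{1/2}$. Averaging over $Q'$ yields

$$(f_Q-f_{\widehat Q})^2\le CL^{\delta'}\ell^{-d(2-\alpha)}R_\ell\,\mathcal E'_{\widehat Q}(f).\tag{12}$$

It follows that $\sqrt{R_{2\ell}}\le(1+CL^{-\delta'/2})\sqrt{R_\ell}$. There are $O(\ln L)$ scales, so $R_\ell\le CL^\delta$ for all of them. Finally, orthogonality, (9) and (12) give

$$\operatorname{Var}_\Lambda(f)=\sum_{Q\text{ of side }\ell_0}\operatorname{Var}_Q(f)+\sum_{\ell_0\le\ell<L}\ \sum_{Q\text{ of side }\ell}\ell^d(f_Q-f_{\widehat Q})^2\le C\big(L^{2\delta}+L^{\delta+\delta'+d(\alpha-1)}\big)\mathcal E_\Lambda(f).$$

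Choosing $\delta$ small proves the lemma. ∎

On the boundary $a=1+2/d$, edges of all length scales contribute comparably. The next lemma adds up their contributions.

**Lemma 12.** *If $d\ge4$, $a=1+2/d$ and $\varepsilon>0$, then w.h.p. $\operatorname{Var}_\Lambda(f)\le L^2(\ln L)^{-(j+1)+\varepsilon}\mathcal E_\Lambda(f)$ for all $f$.*

*Proof.* Let $\ell$ range over the powers of two in $[L^{1/4},L^{1/2}]$. Write $Q\sim Q'$ when two cubes of side $\ell$ share a face. We construct quadratic forms $\mathcal D_\ell$ such that w.h.p., for all $f$,

$$(\ln L)^j\ell^{d-2}\sum_{Q\sim Q'}(f_Q-f_{Q'})^2\le C\mathcal D_\ell(f)+L^{-c}\mathcal E_\Lambda(f),\tag{13}$$

$$\sum_\ell\mathcal D_\ell(f)\le C(\ln\ln L)\,\mathcal E_\Lambda(f).\tag{14}$$

This suffices. Indeed, applying (9) inside each cube and on the grid of cubes gives

$$\operatorname{Var}_\Lambda(f)\le CL\,\mathcal E_\Lambda(f)+CL^2\ell^{d-2}\sum_{Q\sim Q'}(f_Q-f_{Q'})^2.$$

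We insert (13), average over the values of $\ell$, whose number is of order $\ln L$, and use (14).

*Case (i): $\alpha=1+2/d\le\gamma$.* Here $j=2\iota$. Put $\delta=1/(10d)$, and call $x$ *light* if $W_x\le L^\delta$. Choose a power of two $b\in[L^\delta,2L^\delta)$, and let $q(x)$ be the cube of side $b$ containing $x$.

Let $F_\ell$ consist of the pairs of light vertices, in cubes $Q\sim Q'$ of side $\ell$, with

$$(2\ell)^d\le W_xW_yU_{xy}<(4\ell)^d.$$

These pairs are edges, and the sets $F_\ell$ are disjoint. Given the weights, each eligible pair belongs to $F_\ell$ with probability $c_0(W_xW_y)^\alpha\ell^{-d-2}$, where $c_0=2^{-d\alpha}-4^{-d\alpha}$. Define

$$\mathcal D_\ell(f)=\sum_{xy\in F_\ell}\Big((f(x)-f(y))^2+\mathcal E_{q(x)}(f)+\mathcal E_{q(y)}(f)\Big).$$

Given the weights, the number of edges of $\bigcup_\ell F_\ell$ touching a fixed cube of side $b$ is a sum of independent Bernoulli variables. Its mean is at most $Cb^dL^{2\alpha\delta}L^{-1/2}\le L^{-1/4}$. So this number is at most $\ln\ln L$ w.h.p., which proves (14).

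Let $m=\mathbb E(W_0^\alpha\mathbf 1_{W_0\le L^\delta})\asymp(\ln L)^\iota$, and fix $Q\sim Q'$. By Hoeffding's inequality, w.h.p. the sum of $W_y^\alpha$ over light $y\in Q'$ is within a factor two of $m\ell^d$. Condition on such weights in $Q'$. For $x\in Q$, let $D_x$ count the edges of $F_\ell$ from $x$ to $Q'$. These variables are i.i.d., and given $W_x$ each is a sum of independent Bernoulli variables with mean at most one. Their total mean is

$$n\asymp m^2\ell^{d-2}\asymp(\ln L)^j\ell^{d-2}.$$

Apply Lemma 4 with exponent $\delta$, with $\mathcal D=\mathcal E_Q^0$ and $\lambda_x(f)=f_{q(x)}-f_Q$. By (10) we may take $R=Cb^{2-d}\le CL^{-2\delta}$. Thus there are $\asymp n$ edges $xy\in F_\ell$ between $Q$ and $Q'$, and the average of $f_{q(x)}$ over them is within $(CL^{-\delta}\mathcal E_Q(f)/n)^{1/2}$ of $f_Q$. The same holds with the cubes exchanged. Cauchy–Schwarz now gives

$$n(f_Q-f_{Q'})^2\le C\sum_{\substack{xy\in F_\ell\\x\in Q,\ y\in Q'}}(f_{q(x)}-f_{q(y)})^2+CL^{-\delta}\big(\mathcal E_Q(f)+\mathcal E_{Q'}(f)\big).$$

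Since $(f(x)-f_{q(x)})^2\le C\mathcal E_{q(x)}(f)$ by (10), summing over $Q\sim Q'$ proves (13).

*Case (ii): $\gamma=1+2/d<\alpha$.* Here $j=1$ and $d(2-\gamma)=d-2$. For a cube $Q$ of side $\ell$ and a power of two $w\in[\ell^{2d/5},\ell^{3d/5}]$, let $S=S(Q,w)=\{x\in Q:w\le W_x<2w\}$. We first show that w.h.p.

$$|S|\asymp\ell^dw^{-\gamma}\qquad\text{and}\qquad(f_S-f_Q)^2\le L^{-c}\ell^{2-d}\mathcal E_Q(f)\quad\text{for all }f.\tag{15}$$

Choose a power of two $b$ with $2^{-d}w^\gamma<b^d\le w^\gamma$, and again let $q(x)$ be the cube of side $b$ containing $x$. Since $\gamma\le3/2$, we have $b\le\ell^{9/10}$. Put $\delta=1/100$. By Chernoff bounds, w.h.p. $|S|\asymp(\ell/b)^d$ and each cube of side $b$ contains at most $L^\delta$ vertices of $S$.

For a cube $q$ of side $b$, let $H=\{y\in q:W_y\ge w^{\gamma-1}\}$. Its expected size is $b^dw^{-\gamma(\gamma-1)}\asymp b^{d-2}$. Lemma 4 and (10), with $D_y=\mathbf 1_{y\in H}$ and $\lambda_y(f)=f(y)-f_q$, show that w.h.p. $|H|\asymp b^{d-2}$ and

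$$(f_H-f_q)^2\le CL^\delta b^{2-d}\mathcal E_q(f).$$

Every $x\in S\cap q$ is adjacent to all other vertices of $H$, so $(f(x)-f_H)^2\le\mathcal E_q(f)/|H|$. Therefore

$$\Big(\frac1{|S|}\sum_{x\in S}\big(f(x)-f_{q(x)}\big)\Big)^2\le\frac{CL^{2\delta}b^{2-d}}{|S|}\,\mathcal E_Q(f).$$

Lemma 4 and (10), now with $D_x=\mathbf 1_{x\in S}$ and $\lambda_x(f)=f_{q(x)}-f_Q$, give the same bound for $\big(|S|^{-1}\sum_{x\in S}f_{q(x)}-f_Q\big)^2$. Hence

$$(f_S-f_Q)^2\le CL^{2\delta}(b/\ell)^2\ell^{2-d}\mathcal E_Q(f).$$

As $(b/\ell)^2\le L^{-1/20}$, this proves (15).

Now fix an order on each pair $Q\sim Q'$. For a power of two $w\in[\ell^{d/2},\ell^{3d/5}]$, put $w'=(2\ell)^d/w$. Then (15) applies to both $S(Q,w)$ and $S(Q',w')$. All pairs between these two sets are edges, and their number is of order $\ell^{d(2-\gamma)}=\ell^{d-2}$. So

$$\ell^{d-2}(f_Q-f_{Q'})^2\le C\sum_{x\in S(Q,w)}\ \sum_{y\in S(Q',w')}(f(x)-f(y))^2+CL^{-c}\big(\mathcal E_Q(f)+\mathcal E_{Q'}(f)\big).$$

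Let $\mathcal D_\ell$ be the total of these double sums over all $w$ and all $Q\sim Q'$. The number of values of $w$ is of order $\ln L$, which gives (13). The weights at the ends of an edge determine $ww'$, hence $\ell$, and then the two cubes and $w$. So no edge is used twice, which gives (14). ∎

### 5.2. Return Probabilities

**Proposition 13.** *Let $0<\varepsilon<1$. With probability $1-O(t^{-K})$ for every $K$, we have $p_t(0,0)\le C/N(t)$, where*

$$N(t)=\begin{cases}t^{1/(1-\zeta)-\varepsilon}&\text{in (A) and (B)},\\t^{d/2}(\ln t)^{(j+1)d/2-\varepsilon}&\text{in (C) and (D)}.\end{cases}$$

*Proof.* In (B) this follows from (6). In the other regimes choose a power of two $L$ with $L^d\asymp N(t)$. Let $\Pi$ be the Poincaré constant given by Lemma 11 or Lemma 12, applied with a sufficiently small exponent in place of $\varepsilon$. Then $t/\Pi\ge t^c$ in (A), and $t/\Pi\ge(\ln t)^c$ in (C) and (D). In each case $t^{-d/2}e^{-t/\Pi}\le L^{-d}$ for large $t$.

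Fix $K$. Let $\Gamma=[-R,R)^d$, where $R\ge L$ is a power of two, polynomial in $t$, with $tL^dR^{-\eta}\le t^{-K}$. W.h.p. all dyadic cubes of side $L$ in $\Gamma$ satisfy the Poincaré inequality with constant $\Pi$. Summing over them gives

$$\|f\|_2^2\le\Pi\,\mathcal E(f)+L^{-d}\|f\|_1^2\qquad\text{for all }f\text{ supported in }\Gamma.$$

Let $p^\Gamma$ be the kernel of the walk killed on leaving $\Gamma$, and put $u(s)=p_s^\Gamma(0,0)=\|p^\Gamma_{s/2}(0,\cdot)\|_2^2$. Then

$$u'(s)=-\mathcal E\big(p^\Gamma_{s/2}(0,\cdot)\big)\le-\frac{u(s)-L^{-d}}\Pi.$$

Together with (6), this gives $u(2t)\le L^{-d}+u(t)e^{-t/\Pi}\le CL^{-d}$.

The difference $p_{2t}(0,0)-u(2t)$ is at most the probability of leaving $\Gamma$ by time $2t$. By (7) its expectation is at most $CtR^{-\eta}$, so it exceeds $L^{-d}$ with probability $O(t^{-K})$. Since $N(2t)\asymp N(t)$, the result follows. ∎

### 5.3. The Capacity of a Vertex

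The bound $\kappa\le\deg(0)$ is too weak for our purposes. We improve it by choosing the radius in Lemma 5 according to the weight of the origin.

**Lemma 14.** *In (A), (B) and (C) there is $p>1/\zeta$ with $\mathbb E\kappa^p<\infty$. In (D), for $s\ge2$,*

$$\mathbb P(\kappa>s)\le Cs^{-1/\zeta}(\ln s)^{(j+1)/\zeta-2}.$$

*Proof.* Let $L_*\in\{1,2,4,\dots\}$ be minimal with $W_0^a\,\theta(L_*)\le s$. Condition on $W_0$, and let $K$ be a large constant.

If $L_*=1$, then $W_0\le s$. A Chernoff bound gives $\kappa\le\deg(0)\le Ks$ except with probability $e^{-s}$.

If $L_*=L\ge2$, Lemma 5 and a Chernoff bound give $A_L\le(K-1)s$ except with probability $e^{-s}$. By Markov's inequality, $B_L\le s$ except with probability $\min\{1,CL^d\psi(L)/s\}$.

Put $r=\gamma/a\ge1$. For $L\ge2$, minimality gives $\mathbb P(L_*=L)\le C(\theta(L)/s)^r$. Thus

$$\mathbb P(\kappa>Ks)\le e^{-s}+C\sum_{L=2,4,\dots}\Big(\frac{\theta(L)}s\Big)^r\min\Big\{1,\frac{L^d\psi(L)}s\Big\}.\tag{16}$$

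Take $0\le\sigma<\min\{1,r(a-1)/\zeta\}$ and use $\min\{1,y\}\le y^\sigma$. The resulting series converges, so the tail of $\kappa$ is $O(s^{-r-\sigma})$. We can make $r+\sigma>1/\zeta$ provided that

$$r+1>1/\zeta\qquad\text{and}\qquad r(\zeta+a-1)>1.$$

In (A) and (C) we have $r>1$, $\zeta\ge\frac12$ and $\zeta+a-1=1$. In (B) we have $\zeta>\frac12$ and $\zeta+a-1>1$. So both conditions hold in these three regimes.

In (D) we have $r=1$, $j+1=\iota+2$ and $\theta(L)=L^{-2}\ln^\iota(eL)$. Define $L_s$ by $L_s^{d-2}=s(\ln s)^{-(j+1)}$. Up to logarithmic factors, the terms of (16) grow like $L^{d-4}$ for $L\le L_s$ and decay like $L^{-2}$ afterwards. Since $d\ge5$, the sum is at most

$$\frac{C(\ln s)^\iota}{sL_s^2}=\frac C{L_s^d(\ln s)^2}.$$

This is the stated bound, because $1/\zeta=d/(d-2)$. ∎

### 5.4. Counting Common Vertices

**Proposition 15.** *In each of (A)–(D), two independent walks from the origin visit a finite expected number of common vertices, where the expectation is over both the graph and the walks.*

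*Proof.* Proposition 13 and the Borel–Cantelli lemma along dyadic times show that $\mathcal G$ is almost surely transient. By (1) and (8), the expectation in question equals

$$\mathbb E\sum_xh(0,x)^2=\mathbb E\sum_xh(x,0)^2=\mathbb E\Big(\kappa^2\int_0^\infty u\,p_u(0,0)\,du\Big).$$

Since $g(0,0)=1/\kappa$, the range $u\le2$ contributes at most $2\mathbb E\kappa<\infty$. For $t=2,4,\dots$, the same identity and monotonicity of $p_u(0,0)$ give

$$\kappa^2\int_t^{2t}u\,p_u(0,0)\,du\le2t\min\{\kappa,\ \kappa^2t\,p_t(0,0)\}.$$

The variable $\kappa\le\deg(0)$ has a finite moment of order greater than one. So by Hölder's inequality, the events on which the bound of Proposition 13 fails make a summable contribution. Writing $s=N(t)/t$, it remains to show that

$$J(t):=t\,\mathbb E\min\{\kappa,\kappa^2/s\}$$

is summable over powers of two, for a suitable $\varepsilon$.

In (A) and (B), Lemma 14 gives $p\in(1/\zeta,2]$ with $\mathbb E\kappa^p<\infty$. Then

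$$J(t)\le Cts^{1-p}=Ct^{1-(p-1)(\zeta/(1-\zeta)-\varepsilon)}.$$

The exponent is negative for small $\varepsilon$, since $(p-1)\zeta>1-\zeta$.

In (C) we have $\mathbb E\kappa^2<\infty$ and $s=t(\ln t)^{2-\varepsilon}$. Hence $J(t)\le C(\ln t)^{-2+\varepsilon}$.

In (D) we have $1<1/\zeta<2$, so integrating the tail bound of Lemma 14 gives

$$J(t)\le Ct\,s^{-2/(d-2)}(\ln s)^{(j+1)d/(d-2)-2}.$$

Substituting $s=t^{(d-2)/2}(\ln t)^{(j+1)d/2-\varepsilon}$ again yields $J(t)\le C(\ln t)^{-2+\varepsilon}$. As $\varepsilon<1$, this is summable over powers of two. ∎

*Proof of Theorem 1.* By Proposition 15 and Theorem 6, there are infinitely many trees in (A)–(D). It remains to match the cases.

For $d\le3$, the condition $\alpha<\min\{\gamma,3/2\}$ is (A). If it fails, then $\gamma\le\min\{\alpha,3/2\}$, or $a>3/2$, or $\alpha=3/2<\gamma$. Theorem 2 gives a single tree in the first case, and Proposition 10 does so in the other two.

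For $d=4$, the conditions $\alpha<\gamma$ and $\alpha\le3/2$ amount to (A) or (C). Outside these and the excluded half-line, either $\gamma\le\alpha$ and $\gamma<3/2$, or $a>3/2$. Theorem 2 and Proposition 10 apply respectively.

For $d\ge5$, Theorem 2 covers the stated single tree region. Every other choice of parameters lies in (A), (B) or (D). ∎

## 6. Concluding remarks

We determined the number of trees in the USF of scale-free percolation outside one half-line, and showed that the USF of the infinite HRG is connected for all degree exponents in $(2,3)$. In the heavy-tailed phase, hubs that occur at scale $k$ with probability of order $1/k$ suffice to connect the forest, however quickly the return probabilities decay.

The half-line $d=4$, $\tau=5/2$, $\alpha\ge3/2$ remains open. There the hubs required by the argument of Section 3 are too rare, while the series in Section 5.4 is no longer bounded by a convergent one. We expect a single tree, produced by hubs of intermediate size, but we have no proof.

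Our arguments for infinitely many trees use the nearest-neighbour edges, and it would be interesting to extend them to every supercritical $\beta$ and to the continuum model. One can also ask for the phase diagram of the other kernels in [13, 17], where the largest weights contribute differently to the long edges.
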